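\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\DPsi}{{\widetilde\Psi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title[The Lifting Theorem for Frame Multipliers]{A Short Proof of the Lifting Theorem for Frame Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 47A60}
\keywords{Frame multiplier, localized frame, coorbit space, inverse-closed matrix algebra, spectral radius}

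\begin{document}

\begin{abstract}
The lifting theorem of Balazs and Gr\"ochenig says that a multiplier with a
positive symbol, built from a localized frame, is an isomorphism between two
weighted coorbit spaces. We give a short proof. In an inverse-closed matrix
algebra the spectral radius does not depend on the weight, so a Neumann series
that converges for one weight can be used for all of them. A single such series
yields a left inverse of the multiplier, and its adjoint yields a right inverse.
One hypothesis of the original theorem turns out to be superfluous.

The tools are the three lines theorem and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

Multiplying the coefficients of a vector by a positive sequence $\mu$ changes the
weight of the space in which the vector lies. If the coefficients are taken with
respect to an orthonormal basis, division by $\mu$ undoes the operation, and one
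obtains an isomorphism between two weighted spaces. Statements of this kind are
called lifting theorems. A familiar one identifies the periodic Sobolev spaces of
different orders by means of powers of $1-d^2/dx^2$.

For a frame $\Psi=(\psi_k)_{k\in K}$ the corresponding operator is the
\emph{frame multiplier} \cite{Bal07}
\begin{equation}\label{eq:mult}
  M_{\mu,\Psi}f=\sum_{k\in K}\mu_k\,\ip{f}{\psi_k}\,\psi_k .
\end{equation}
When $\Psi$ is redundant, the frame coefficients fill only a proper subspace of
the sequence space, and multiplication by $\mu$ need not preserve it. Thus
$M_{1/\mu,\Psi}$ no longer inverts $M_{\mu,\Psi}$. The main theorem of Balazs and
Gr\"ochenig \cite{BG25} asserts that the lifting property nevertheless survives
on the coorbit spaces $\Hil^p_w$ of a localized frame. Informally it reads as
follows.

\begin{result}
If the Gram matrix $G$ of $\Psi$ and its weighted version
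$(\mu_kG_{kl}/\mu_l)_{k,l}$ lie in an inverse-closed matrix algebra $\cA$, then
$M_{\mu,\Psi}$ is an isomorphism from $\Hil^p_{m\sqrt\mu}$ onto
$\Hil^p_{m/\sqrt\mu}$, for all $p$ and all weights compatible with $\cA$.
\end{result}

The exact statement is Theorem~\ref{th:main}, and our aim is a simple proof of
it. Let $P$ be the orthogonal projection onto the range of $G$, and let
$F=(G_{kl}\,\mu_l/\mu_k)_{k,l}$. The proof has three steps.
\begin{enumerate}
\item[(i)] A matrix in $\cA$ has the same spectral radius on $\ell^2_{\sqrt\mu}$
as on $\ell^2$.
\item[(ii)] On $\ell^2_{\sqrt\mu}$ the matrix $F$ is the adjoint of $G$, so
$(I-\eps GF)P$ has spectral radius less than $1$ there for a suitable $\eps>0$.
By (i), a Neumann series gives $Y\in\cA$ with $YFP=P$.
\item[(iii)] This identity provides a left inverse of $M_{\mu,\Psi}$, and its
adjoint provides a right inverse.
\end{enumerate}

\vspace{3mm}

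\textbf{Background.}
The closest earlier work is \cite{BG25}, whose proof is modeled on the lifting
theorems of Gr\"ochenig and Toft for modulation spaces \cite{GT11,GT13}. From
these papers we keep the idea of exploiting positivity at the weight $\sqrt\mu$,
and that of pairing $M_{\mu,\Psi}$ with $M_{1/\mu,\Psi}$; the matrix $GF$ is
their product written in coefficients. We do not need the Galerkin representation
of operators, the duality of coorbit spaces, or weighted Gram matrices of the
dual frame, and we use no lemma from \cite{BG25}. A closer comparison is made at
the end of the paper.

The individual devices are classical. Step (i) rests on an interpolation
inequality of Stein and Weiss \cite{SW58}. Comparing spectra and spectral radii
by interpolation is a well-known method, see for instance \cite{Ran86,SW20}, and
spectral radii have been a standard route to invertibility in Banach algebras
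since Hulanicki \cite{Hul72}. The iteration in step (ii) is the one behind the
frame algorithm of Duffin and Schaeffer \cite{DS52}. The contribution here is the
way in which they are combined.

\vspace{3mm}

\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:loc} contains step
(i) and recalls the coorbit spaces. Steps (ii) and (iii) are carried out in
Section~\ref{sec:lift}. Section~\ref{sec:gabor} specializes the theorem to
polynomial decay and discusses the earlier proofs.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Sequence spaces}
A weight is a strictly positive sequence $w$ on the countable set $K$. The space
$\ell^p_w$ has the norm $\|wc\|_{\ell^p}$, and $\ell^0_w$ is the closure in
$\ell^\infty_w$ of the finitely supported sequences $\ell^{00}$. Throughout,
$1\le p\le\infty$ or $p=0$. The diagonal matrix
$\Delta_\mu=\mathrm{diag}(\mu)$ maps $\ell^p_{\mu w}$ isometrically onto
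$\ell^p_w$. For a matrix $X$ we put
$$
  X^\mu=\Delta_\mu X\Delta_\mu^{-1},\qquad\text{so that}\qquad
  (X^\mu)^*=(X^*)^{1/\mu}.
$$
The star always denotes the conjugate transpose. We write $\ip{\cdot}{\cdot}_w$
for the inner product of $\ell^2_w$, $\|\cdot\|_w$ for its norm and operator
norm, and $r_w(X)=\lim_n\|X^n\|_w^{1/n}$ for the spectral radius on $\ell^2_w$.
The subscript is dropped when $w\equiv1$.

By Schur's test, $X$ is bounded on $\ell^p_w$ for all $p$ if and only if
\begin{equation}\label{eq:schur}
  \sup_k\sum_l|X_{kl}|\frac{w_k}{w_l}<\infty
  \qquad\text{and}\qquad
  \sup_l\sum_k|X_{kl}|\frac{w_k}{w_l}<\infty .
\end{equation}
Since \eqref{eq:schur} involves only $|X_{kl}|$, products of such matrices
converge absolutely, and an algebraic identity between them holds on every
$\ell^p_w$.

\subsection{Frames}
Let $\Psi=(\psi_k)_{k\in K}$ be a frame for a Hilbert space $\Hil\ne\{0\}$ with
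bounds $A,B$. It has the analysis operator $C_\Psi f=(\ip{f}{\psi_k})_k$, the
synthesis operator $D_\Psi=C_\Psi^*$, and the canonical dual frame $\DPsi$ given
by $\tilde\psi_k=(D_\Psi C_\Psi)^{-1}\psi_k$. We use the three self-adjoint
matrices
$$
  G=C_\Psi D_\Psi,\qquad G^\dagger=C_\DPsi D_\DPsi,\qquad P=C_\DPsi D_\Psi .
$$
The Gram matrix $G$ has its spectrum in $\{0\}\cup[A,B]$, $G^\dagger$ is its
pseudo-inverse, and $P$ is the orthogonal projection onto its range. Thus
\begin{equation}\label{eq:gram}
  GG^\dagger=G^\dagger G=P,\qquad PG=GP=G,\qquad PG^\dagger=G^\dagger .
\end{equation}
Moreover $C_\Psi=GC_\DPsi$ and $C_\DPsi=PC_\DPsi$. The multiplier
\eqref{eq:mult} is $M_{\mu,\Psi}=D_\Psi\Delta_\mu C_\Psi$.

\section{Matrix Algebras and Localized Frames}\label{sec:loc}

\subsection{Matrix Algebras}
We work in the setting of \cite{BG25}.

\begin{definition}
Let $\cA$ be a unital Banach $^*$-algebra of matrices over $K$. A weight $w$ is
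\emph{admissible} if every $X\in\cA$ is bounded on $\ell^p_w$ for all $p$. We call
$\cA$ an \emph{ARI-algebra} if
\begin{enumerate}
\item[(ARI1)] the constant weight is admissible, and
\item[(ARI2)] $X^{-1}\in\cA$ whenever $X\in\cA$ is invertible on $\ell^2$.
\end{enumerate}
\end{definition}

In \cite{BG25} the admissible weights may be restricted to a subclass; taking all
of them only strengthens the theorem. The condition $I\in\cA$ is used there
tacitly, and without it (ARI2) would be void. Solidity of $\cA$ is not assumed.

If $u$ and $v$ are admissible, then so are $1/u$ and $\sqrt{uv}$. For $1/u$ apply
\eqref{eq:schur} to $X^*$, and for $\sqrt{uv}$ use \eqref{eq:schur} together with
$2\sqrt{xy}\le x+y$.

\begin{proposition}\label{prop:radius}
Let $\cA$ be an ARI-algebra and $w$ an admissible weight. Then $r_w(X)=r(X)$ for
every $X\in\cA$.
\end{proposition}

\begin{proof}
If $|z|>r(X)$, then $(zI-X)^{-1}$ lies in $\cA$ by (ARI2), and so it is a bounded
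inverse of $zI-X$ on $\ell^2_w$. Hence $r_w(X)\le r(X)$, and likewise
$r_{1/w}(X)\le r(X)$.

For the converse let $c,d\in\ell^{00}$ be unit vectors in $\ell^2$. The finite sum
$$
  h(z)=\sum_{k,l}(w_k/w_l)^z\,X_{kl}\,c_l\,\overline{d_k}
$$
is entire and bounded on the strip $|\mathrm{Re}\,z|\le1$. Multiplication by
$w^{iy}$ is unitary on $\ell^2$ for real $y$, so $|h(1+iy)|\le\|X\|_w$ and
$|h(-1+iy)|\le\|X\|_{1/w}$. The three lines theorem, applied at
$h(0)=\ip{Xc}{d}$, gives
$$
  \|X\|^2\le\|X\|_w\,\|X\|_{1/w}.
$$
Replace $X$ by $X^n$, take $n$-th roots and let $n\to\infty$. This yields
$$
  r(X)^2\le r_w(X)\,r_{1/w}(X)\le r_w(X)\,r(X),
$$
and therefore $r(X)\le r_w(X)$.
\end{proof}

\subsection{Localized Frames and Coorbit Spaces}
This subsection recalls the standard facts that give the theorem its meaning
\cite{FG05,BG17}. We include the reasons, because those references assume that
$\cA$ is solid.

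The frame $\Psi$ is \emph{$\cA$-localized} if $G\in\cA$. In that case
$G^\dagger\in\cA$, and hence $P\in\cA$. Indeed, for a circle $\Gamma$ that has
$[A,B]$ inside and $0$ outside,
$$
  G^\dagger=\frac1{2\pi i}\int_\Gamma z^{-1}(zI-G)^{-1}\,dz .
$$
By (ARI2) the integrand is a continuous function with values in $\cA$, and the
inclusion of $\cA$ in $\cB(\ell^2)$ is continuous, as is every
$^*$-representation of a Banach $^*$-algebra.

Let $w$ be admissible. For $p\ne\infty$ the \emph{coorbit space} $\Hil^p_w$ is the
completion of $D_\Psi\ell^{00}$ in the norm $\|C_\DPsi f\|_{\ell^p_w}$. The
elements of $\Hil^\infty_w$ are represented by sequences $(f_n)$ in $\Hil$ for
which $C_\DPsi f_n$ is bounded in $\ell^\infty_w$ and converges entrywise. Two
sequences with the same limit are identified, and the norm is that of the limit
\cite[Section~3.1]{BG17}.

In all cases $C_\DPsi$ identifies $\Hil^p_w$ isometrically with the closed
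subspace $P\ell^p_w$. For $p\ne\infty$ this holds because
$C_\DPsi D_\Psi\ell^{00}=P\ell^{00}$ is dense in $P\ell^p_w$. For $p=\infty$,
dominated convergence shows that every limit $c$ as above satisfies $Pc=c$, and
that every $c\in P\ell^\infty_w$ is the limit obtained from the partial sums of
$\sum_kc_k\psi_k$.

Under this identification $C_\Psi:\Hil^p_w\to\ell^p_w$ is the matrix $G$, and
$D_\Psi:\ell^p_w\to\Hil^p_w$ is the matrix $P$. Consequently
\begin{equation}\label{eq:model}
  M_{\mu,\Psi}\quad\text{is represented by}\quad P\Delta_\mu G .
\end{equation}

\section{The Lifting Property}\label{sec:lift}

\begin{theorem}[Lifting theorem]\label{th:main}
Let $\cA$ be an ARI-algebra, and let $m$ and $\mu$ be weights such that
$m\sqrt\mu$ and $m/\sqrt\mu$ are admissible. Let $\Psi$ be an $\cA$-localized
frame whose Gram matrix also satisfies $G^\mu\in\cA$.

Then, for $1\le p\le\infty$ and for $p=0$, the multipliers
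$$
  M_{\mu,\Psi}:\Hil^p_{m\sqrt\mu}\to\Hil^p_{m/\sqrt\mu}
  \qquad\text{and}\qquad
  M_{1/\mu,\Psi}:\Hil^p_{m/\sqrt\mu}\to\Hil^p_{m\sqrt\mu}
$$
are isomorphisms.
\end{theorem}

This is the main theorem of \cite[Section~4]{BG25}, without the additional
assumption made there that $\mu$ is admissible.

\subsection{The Weighted Gram Matrix}
Put $F=G^{1/\mu}$. Since $F=(G^\mu)^*$, we have $F\in\cA$.

\begin{lemma}\label{lem:left}
Under the hypotheses of Theorem~\ref{th:main} there is $Y\in\cA$ with $YFP=P$.
\end{lemma}

\begin{proof}
The weight $w=\sqrt\mu$ is admissible, being the geometric mean of $m\sqrt\mu$ and
$(m/\sqrt\mu)^{-1}$. On $\ell^2_w$ the Hilbert space adjoint of $G$ is $F$,
because $\mu_kG_{kl}=\mu_l\overline{F_{lk}}$.

Let $V=P\ell^2_w$. Every $c\in V$ satisfies $c=GG^\dagger c$, whence
$$
  \|c\|_w^2=\ip{G^\dagger c}{Fc}_w\le\|G^\dagger\|_w\,\|c\|_w\,\|Fc\|_w .
$$
Thus $\|G^\dagger\|_w^{-1}\|c\|_w\le\|Fc\|_w\le\|G\|_w\|c\|_w$ on $V$. With
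$\eps=\|G\|_w^{-2}$ and $q=1-\eps\|G^\dagger\|_w^{-2}<1$ we obtain
$$
  0\le\ip{(I-\eps GF)c}{c}_w=\|c\|_w^2-\eps\|Fc\|_w^2\le q\,\|c\|_w^2
  \qquad\text{for } c\in V .
$$
The operator $I-\eps GF$ is self-adjoint on $\ell^2_w$, and it maps $V$ into $V$
because $G=PG$. So its restriction to $V$ has norm at most $q$. The matrix
$$
  X=(I-\eps GF)P\in\cA
$$
has the powers $X^n=(I-\eps GF)^nP$, and hence $\|X^n\|_w\le q^n\|P\|_w$.

By Proposition~\ref{prop:radius}, $r(X)=r_w(X)\le q<1$. Therefore $I-X$ is
invertible on $\ell^2$, and $(I-X)^{-1}\in\cA$ by (ARI2). Since
$(I-X)P=\eps GFP$, the matrix $Y=\eps(I-X)^{-1}G$ has the required property.
\end{proof}

\subsection{Proof of the Lifting Theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:model} we have to invert $T=P\Delta_\mu G$ as a map from
$P\ell^p_{m\sqrt\mu}$ to $P\ell^p_{m/\sqrt\mu}$. With $Y$ from
Lemma~\ref{lem:left}, set
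$$
  L=G^\dagger Y\Delta_\mu^{-1}G\qquad\text{and}\qquad R=P\Delta_\mu^{-1}Y^* .
$$
The matrix $\Delta_\mu$ is an isometry from $\ell^p_{m\sqrt\mu}$ onto
$\ell^p_{m/\sqrt\mu}$, and all other factors belong to $\cA$ and are bounded on
both spaces. Hence $T$ is bounded, and $L$ and $R$ are bounded from
$P\ell^p_{m/\sqrt\mu}$ to $P\ell^p_{m\sqrt\mu}$. By \eqref{eq:gram} and
Lemma~\ref{lem:left},
\begin{align*}
  LT&=G^\dagger Y\,(\Delta_\mu^{-1}G\Delta_\mu)\,G=G^\dagger\,(YFP)\,G=P,\\
  TR&=P\,(\Delta_\mu G\Delta_\mu^{-1})\,Y^*=(YFP)^*=P .
\end{align*}
As $P$ acts as the identity on both subspaces, $T$ is an isomorphism.

The hypotheses do not change when $\mu$ is replaced by $1/\mu$, because
$G^{1/\mu}\in\cA$. This gives the statement about $M_{1/\mu,\Psi}$.
\end{proof}

\begin{remark}
(i) The proof gives the formula
$M_{\mu,\Psi}^{-1}=D_\Psi\,\Delta_\mu^{-1}\,Y^*\,C_\DPsi$, with a matrix
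$Y\in\cA$ that depends neither on $p$ nor on $m$.

(ii) The introduction of \cite{BG25} also mentions the variant
$D_\Psi\Delta_\mu C_\DPsi$ of the multiplier. It is represented by $TG^\dagger$,
and $G^\dagger$ is an automorphism of $P\ell^p_{m\sqrt\mu}$ by \eqref{eq:gram}.
So the theorem holds for this variant too.
\end{remark}

\section{Polynomial Decay and Gabor Multipliers}\label{sec:gabor}

Let $K\subseteq\bR^n$ be relatively separated and $s>n$. The matrices with
$|X_{kl}|\le C(1+|k-l|)^{-s}$ form a Banach $^*$-algebra $\cA_s$ that is
inverse-closed in $\cB(\ell^2)$ \cite{Jaf90,Sun07}. For $t\ge0$, a weight $w$ is
called $t$-moderate if $w_k/w_l\le C(1+|k-l|)^t$. By \eqref{eq:schur} such a
weight is admissible for $\cA_s$ when $t<s-n$.

\begin{corollary}
Suppose that $m\sqrt\mu$ and $m/\sqrt\mu$ are $t$-moderate, that $\mu$ is
$\tau$-moderate, and that $|G_{kl}|\le C(1+|k-l|)^{-a}$ for some $a>n+t+\tau$.
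Then $M_{\mu,\Psi}$ is an isomorphism from $\Hil^p_{m\sqrt\mu}$ onto
$\Hil^p_{m/\sqrt\mu}$ for all $p$.
\end{corollary}

\begin{proof}
For $s=a-\tau$ both $G$ and $G^\mu$ lie in $\cA_s$, and $t<s-n$. Apply
Theorem~\ref{th:main}.
\end{proof}

For Gabor frames on $\bR^d$ one has $n=2d$, and the case $\tau=t$ is the estimate
behind the lifting theorem for Gabor multipliers in \cite[Section~5.1]{BG25}. The
application to Fock spaces in \cite[Section~5.2]{BG25} likewise uses only the
statement of Theorem~\ref{th:main}.

\vspace{3mm}

\textbf{Discussion of the literature.}
The common difficulty in these lifting theorems is that positivity gives
invertibility at the weight $\sqrt\mu$, whereas inverse-closedness refers to the
constant weight. For modulation spaces, Gr\"ochenig and Toft pass from one to the
other by conjugating with auxiliary isomorphisms. These come from a theorem of
Bony and Chemin in \cite{GT11}, and from Hermite expansions and inequalities for
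weighted gamma functions in \cite{GT13}. Here the passage is made by
Proposition~\ref{prop:radius}.

The proof in \cite{BG25} first inverts the two multipliers for $p=2$ and $m\equiv1$
by coercivity and the closed range theorem. It then completes the Galerkin matrix
of their product to an invertible matrix $B$, shows that $B$ and $B^\mu$ lie in
$\cA$, and repeats the argument for the product in the opposite order. In the
version of June 2025, two points of this proof need amendment. First, its step
(i) gives the invertibility of $B$ on $\ell^2_{\sqrt\mu}$, while its step (iv)
uses invertibility on $\ell^2_\mu$. Second, the membership $P^\mu\in\cA$ is
derived from the rule $(X^\mu)^\dagger=(X^\dagger)^\mu$ for Moore--Penrose
inverses. This rule fails when $X$ is an orthogonal projection that does not
commute with $\Delta_\mu$, since $X^\mu$ is then an idempotent that is not
self-adjoint. The proof above does not depend on either point. In particular, it
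never conjugates $P$ or $G^\dagger$ by $\Delta_\mu$.

\end{document}
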